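# A short proof that unitals with many involutory translations are hermitian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Grundhöfer, Stroppel and Van Maldeghem says that a unital is hermitian if every point is the centre of a non-trivial translation and some translation has order two. We give a much shorter proof. It starts, as theirs does, from Hering's theorem on permutation groups. One inequality then handles the groups of Lie type, and Sylow's theorem handles the remaining case. The proof also avoids an auxiliary proposition of the original argument that is false as stated.

## 1. Introduction

A *unital* of order $q\ge 2$ is a $2$-$(q^3+1,q+1,1)$ design. Each point lies on $q^2$ blocks. We write $U$ for the point set and $\overline{xy}$ for the block through distinct points $x,y$. For a prime power $q$, the *hermitian unital* $\mathcal H(q)$ consists of the isotropic points of a non-degenerate hermitian form on $\mathbb F_{q^2}^3$, with blocks cut out by the secant lines.

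A *translation with centre* $x$ is an automorphism that fixes $x$ and every block through $x$. These translations form a group $T_x$. Groups act on the right, so $T_x^{\,g}=T_{x^g}$ for every automorphism $g$.

**Theorem** ([1, Theorem 4.3]). *Suppose that every point of a unital of order $q$ is the centre of a non-trivial translation, and that some translation has order $2$. Then $q$ is a power of $2$ and the unital is isomorphic to $\mathcal H(q)$.*

### Previous work

Grundhöfer, Stroppel and Van Maldeghem proved in [2] that a unital with $|T_x|=q$ for all $x$ is hermitian. That proof uses the classification of finite simple groups, which can be avoided when $q$ is a power of $2$ [3, §6].

The theorem above is due to the same authors, and I know of no proof other than theirs. They apply Hering's theorem [4] to the set $\Omega$ of centres of involutory translations. This yields either a group of Lie type or a transitive normal subgroup of odd order.

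- In the first case they determine the invariant linear spaces, one family of groups at a time, from the orbits of two-point stabilizers [1, 4.1–4.3].
- In the second case they use further structure theory: regular abelian normal subgroups, generalized dihedral groups and Sylow subgroups of Frobenius complements [1, 3.1, 3.3, 3.4].

### What is new

We keep the starting point and replace the treatment of both cases.

1. **Lie type.** The single chain of inequalities (2) below excludes the linear and Suzuki groups, determines $q$, shows that $\Omega=U$, and identifies the blocks. We need no classification of linear spaces and no two-point stabilizers.
2. **Odd order.** We apply one elementary fact twice: an involution that normalizes a group of odd order normalizes one of its Sylow $p$-subgroups. None of the structure theory listed above is needed.

The second change also closes a gap. The proof in [1] uses the assertion that the normal subgroup of odd order must induce a regular abelian group. Section 5 gives a counterexample to that assertion.

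Hering's theorem remains the one deep ingredient. It is a general theorem on permutation groups that predates the classification of finite simple groups. We use only its basic statement, whereas [1] also uses supplements to it. No result proved in [1] is assumed, and every fact about translations is proved below.

## 2. Quoted results

Write $O(S)$ for the largest normal subgroup of odd order of a finite group $S$.

**Hering's theorem** ([4, Theorem 2]). *Let a finite group $G$ act transitively, not necessarily faithfully, on a set $\Omega$ with $|\Omega|>1$. Suppose that a point stabilizer $G_x$ has a normal subgroup $Q$ of even order that is semiregular on $\Omega\setminus\{x\}$. Let $S$ be the normal closure of $Q$ in $G$. Then one of the following holds.*

- **(L)** *For some power $s\ge4$ of $2$, the group $S$ is $\mathrm{SL}_2(s)$, $\mathrm{Sz}(s)$ or $\mathrm{(P)SU}_3(s)$. It acts on $\Omega$ in its usual doubly transitive action, of degree $s+1$, $s^2+1$ or $s^3+1$ respectively.*
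- **(O)** $S=Q\,O(S)$.

We use the following textbook facts about the groups in (L); see [6, Chapters 4 and 10] and [5, §XI.3]. Each group has a single conjugacy class of involutions, and each point of $\Omega$ is fixed by exactly $s-1$ involutions. In the unitary case, $\Omega$ is the point set of $\mathcal H(s)$ and the involutions fixing $x$ are the unitary transvections with centre $x$. These fix every line through $x$.

Finally, there is only one $2$-$(9,3,1)$ design up to isomorphism, so every unital of order $2$ is isomorphic to $\mathcal H(2)$ [6, 10.16].

## 3. Two elementary lemmas

Both lemmas hold in every unital. The first is [2, Theorem 1.3]. It is quoted without proof in [1], and we prove it here for completeness. The count in (ii) follows the idea of [3, Lemma 1.1].

**Lemma 1.** *A non-trivial translation fixes only its centre. Hence $T_c$ is semiregular on $U\setminus\{c\}$, and $|T_c|$ divides $q$.*

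*Proof.* It suffices to consider a translation of prime order $p$, with centre $c$. Suppose that its set $F$ of fixed points other than $c$ is non-empty.

Call a fixed block not through $c$ an *axis*. Every point $z$ of an axis is fixed, being the intersection of the axis with $\overline{cz}$. A block that misses $c$ and contains two points of $F$ is an axis. This has two consequences.

(i) For $x\in F$, the axes through $x$ partition $F\setminus\overline{cx}$ into sets of size $q$.

(ii) If a block $C$ through $c$ contains a moved point $y$, then $|F\setminus C|\le q^2-1$. Indeed, each other block through $y$ contains at most one point of $F$.

If every block through $c$ meets $F$, then a block $C$ as in (ii) has $|F\setminus C|=q^2-1$. This contradicts (i) for $x\in F\cap C$. So some block through $c$ misses $F$. It follows that $p\mid q$, and that $|F|\le q^2-1$ by (ii).

Take $x\in F$. Since $p\nmid q^2-1$, there is an axis $A$ through $x$. Since $p\nmid q-1$, there is a fixed point $x'\in\overline{cx}\setminus\{c,x\}$. Joining $x'$ to the points of $A\setminus\{x\}$ gives $q$ distinct axes through $x'$. By (i), $|F|\ge q^2$, a contradiction.

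Thus $T_c$ is semiregular on $U\setminus\{c\}$, and in particular on the $q$ other points of any block through $c$. ∎

Part (a) of the next lemma is also used in [3]. Part (b) is a standard argument with dihedral groups.

**Lemma 2.** *Let $i,j$ be involutory translations with distinct centres $x,y$.*

(a) *The product $ij$ fixes the block $\overline{xy}$ and fixes no point outside it.*

(b) *The product $ij$ has odd order. Hence $i$ and $j$ are conjugate in $\langle i,j\rangle$.*

*Proof.* (a) Both $i$ and $j$ fix $\overline{xy}$. If $ij$ fixes a point $z\notin\overline{xy}$, then $z^i=z^j\in\overline{xz}\cap\overline{yz}=\{z\}$, contrary to Lemma 1.

(b) Otherwise $\langle ij\rangle$ contains an involution $u$. It commutes with $i$ and $j$, so it fixes $x$ and $y$. In the dihedral group $\langle i,j\rangle$, the element $iu$ is conjugate to $i$ or $j$, so it is a translation. It fixes $x$, so $iu\in T_x$. Then $u\in T_x$ and $u$ fixes $y$, contrary to Lemma 1. ∎

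## 4. Proof of the theorem

Let $G$ be the automorphism group of the unital, $I$ the set of involutory translations, and $\Omega$ the set of their centres. Both $I$ and $\Omega$ are non-empty and $G$-invariant. Fix $x\in\Omega$ and put $Q=T_x$.

As observed in [1, 2.4], every block $B$ through $x$ contains a second point of $\Omega$: take the image of $x$ under a non-trivial translation with centre in $B\setminus\{x\}$. The $Q$-orbit of this point has size $|Q|$ and lies in $(B\cap\Omega)\setminus\{x\}$. Summing over the $q^2$ blocks through $x$ gives

$$q^2|Q|\le|\Omega|-1. \tag{1}$$

In particular $|\Omega|>1$. By Lemma 2(b), any two elements of $I$ are conjugate in $\langle I\rangle$; if they have the same centre, compare both with one that has another centre. Thus $I$ is a conjugacy class of the group

$$S=\langle T_y : y\in\Omega\rangle.$$

It follows that $S$ is transitive on $\Omega$ and is the normal closure of $Q$ in $G$. The group $Q$ has even order, is normal in $G_x$, and is semiregular on $\Omega\setminus\{x\}$. So Hering's theorem applies.

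### Case (L)

All involutions of $S$ are conjugate, so they all lie in $I$. By Lemma 1, the $s-1$ involutions fixing $x$ lie in $Q$, and $s\le|Q|\le q$. Together with (1), this gives

$$s^3\;\le\; q^2|Q|\;\le\;|\Omega|-1\;\le\; s^3. \tag{2}$$

Equality holds throughout. Therefore $q=|Q|=s$ is a power of $2$, the group $S$ is unitary, and $\Omega=U$.

The action of $S$ now identifies $U$ with the point set of $\mathcal H(q)$. For every point $x$, it identifies $T_x$ with the group of the $q$ unitary transvections with centre $x$, including the identity. For $y\ne x$, the set $\{x\}\cup y^{T_x}$ has $q+1$ points. In each of the two unitals it lies in the block through $x$ and $y$, and hence equals that block. So the two unitals coincide.

### Case (O)

Put $N=O(S)$. This group is normal in $G$. It is transitive on $\Omega$, because $S=QN$ and $Q$ fixes $x$.

A group of odd order has an odd number of Sylow $p$-subgroups. Hence:

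> $(*)$ An involution that normalizes a group $M$ of odd order normalizes a Sylow $p$-subgroup of $M$, for every prime $p$.

**Step 1: $\Omega=U$.** Suppose that $y\notin\Omega$, and choose $\sigma\in T_y$ of prime order $p$. Then $p$ is odd, and by Lemma 1 it divides both $q$ and $|\Omega|$. The order of $S/N$ divides $|Q|$, which divides $|\Omega|-1$. So $p\nmid|S/N|$.

The image of $I$ in $S/N$ is a conjugacy class, so its size is prime to $p$. Acting on this image by conjugation, $\sigma$ therefore fixes an element. In other words, some $j\in I$ commutes with $\sigma$ modulo $N$. Then $j$ normalizes the group $N\langle\sigma\rangle$, which has odd order. By $(*)$, $j$ normalizes a Sylow $p$-subgroup $P$ of this group.

Since $|U|\equiv1\pmod p$, the group $P$ fixes a point. It also contains a conjugate $\sigma^g$ of $\sigma$, so its only fixed point is $y^g$. Hence $j$ fixes $y^g\notin\Omega$, contrary to Lemma 1.

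**Step 2: $q=2$.** Let $p$ be any prime divisor of $q^2-q+1$, and let $j\in Q$ be an involution. By $(*)$, $j$ normalizes a Sylow $p$-subgroup $P$ of $N$. By Step 1, the index $|N:N_x|=q^3+1$ is divisible by $p$, so some $g\in P$ moves $x$.

The translations $j$ and $j^g$ have distinct centres, and

$$j\,j^g=(g^{-1})^j\,g\in P .$$

By Lemma 2(a), this $p$-element permutes the $q^3-q$ points outside a block without fixing any of them. So $p$ divides $q^3-q$, and therefore divides $(q^3+1)-(q^3-q)=q+1$. The identity

$$q^2-q+1=(q+1)(q-2)+3$$

shows that $p=3$. Thus $q^2-q+1$ is a power of $3$, and $3\mid q+1$. The same identity now gives $q^2-q+1\equiv3\pmod 9$. Hence $q^2-q+1=3$, so $q=2$ and the unital is $\mathcal H(2)$. ∎

## 5. The subgroup of odd order need not be abelian

This section is not needed for the proof. Proposition 3.3 of [1] asserts that, under the hypotheses of Hering's theorem, a transitive normal subgroup of $S$ of odd order induces a regular abelian group on $\Omega$. Both cases of the proof of [1, Theorem 4.3] use this assertion. It can fail even for a group generated by involutory translations of a unital.

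Write $\mathcal H(4)$ as $X^5+Y^5+Z^5=0$ over $\mathbb F_{16}$. Let $D\cong C_5\times C_5$ be the group of diagonal matrices whose diagonal entries are fifth roots of unity, modulo scalars. Let $G=D\rtimes \mathrm{Sym}(3)$, where $\mathrm{Sym}(3)$ permutes the coordinates. Then $G$ acts faithfully and transitively on the set $\Omega$ of the $15$ points of $\mathcal H(4)$ with $XYZ=0$.

The interchange $j$ of $X$ and $Y$ is a translation with centre $x=(1:1:0)$. The stabilizer

$$G_x=\langle j\rangle\times\{\mathrm{diag}(1,1,\zeta):\zeta^5=1\}$$

is abelian, so $Q=\langle j\rangle$ satisfies Hering's hypotheses. The normal closure $S$ of $Q$ contains $\mathrm{Sym}(3)$ and $[D,\mathrm{Sym}(3)]=D$, so $S=G$. Thus $O(S)=D\rtimes C_3$ is a non-abelian group of order $75$ acting faithfully and transitively on $15$ points.

The argument in Case (O) makes no assumption on the structure of $O(S)$, so the theorem of [1] holds as stated.
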